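\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\tE}{\widetilde{\mathbf{E}}}
\newcommand{\tP}{\widetilde{\mathbf{P}}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\tPsi}{\widetilde{\Psi}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\ub}{\overline{u}}
\newcommand{\cb}{\overline{c}}
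\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\one}{\mathbf{1}}

\title{The random heat equation in dimensions three and higher:\\ homogenization in the whole weak disorder regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $\partial_su=\frac12\Delta u+(\beta V-\lambda)u$ in $d\ge3$, where $V$ is a smooth Gaussian field correlated in both space and time. Dunlap, Gu, Ryzhik and Zeitouni proved pointwise homogenization for small $\beta$. We prove a dichotomy for every $\beta$: either solutions decay exponentially, or there is a positive stationary solution and pointwise homogenization holds. Thus homogenization holds exactly when the quenched and annealed growth rates agree. Throughout this regime we determine the exponent of convergence to the stationary solution. We also construct stationary correctors and prove a two-scale expansion whose error, in the $L^2$ regime, is of the optimal order $\eps^{d/2-1}$, up to a logarithm in even dimensions. Finally, we give a corrector that needs no mesoscopic scale and improves the relative weak error from $\eps^{1/3-}$ to $\eps^{1/2}$ for $d=3$, $\eps|\log\eps|^{1/2}$ for $d=4$, and $\eps$ for $d\ge5$.
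\end{abstract}

\section{Introduction}

This paper is about the problem
\begin{equation}\label{pde}
\partial_su=\tfrac12\Delta u+(\beta V(s,y)-\lambda)u,\qquad u(0,y)=u_0(\eps y),\qquad y\in\R^d,
\end{equation}
with $d\ge3$, $\beta>0$ and $u_0\in\mathcal C_c^\infty(\R^d)$. The potential is
\[
V(s,y)=\int\mu(s-s')\nu(y-y')\dd W(s',y'),
\]
where $\dd W$ is a space-time white noise. The functions $\mu,\nu$ are smooth, nonnegative and not identically zero, $\nu$ is radial, and their supports lie in $[0,1]$ and $\{|y|\le1/2\}$ respectively. Solutions are those given by the Feynman--Kac formula. Let $\Psi$ be the solution with initial condition $1$. We take $\lambda=\lambda(\beta)$ to be the annealed growth rate, so that $\E\Psi(s,y)$ tends to a limit $\cb\in(0,\infty)$. We write $u^\eps(t,x)=u(\eps^{-2}t,\eps^{-1}x)$, and rescale $\Psi$ and other stationary fields in the same way. The homogenized problem is
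\[
\partial_t\ub=\tfrac a2\Delta\ub,\qquad\ub(0,\cdot)=u_0 .
\]
The constants $\lambda$, $\cb$ and $a>0$ are constructed for all $\beta$ in Lemma~\ref{annealed}. The norm of $L^p(\PP)$ is denoted by $\|\cdot\|_p$.

For small $\beta$, weak convergence of $u^\eps$ and Edwards--Wilkinson fluctuations were obtained in \cite{GRZ}; see also \cite{MU}. Dunlap, Gu, Ryzhik and Zeitouni \cite[Theorems 1.1, 1.3 and 1.5]{DGRZ} then proved three results, again for small $\beta$. The solution $\Psi$ approaches a stationary solution at rate $s^{-(d-2)/4}$ in $L^2$. The difference $u^\eps-\ub\Psi^\eps$ tends to zero in $L^2$, with no rate given. And after a corrector built on a mesoscopic time scale is subtracted, the fluctuations of the weak error are smaller than those of $u^\eps$ by a factor $\eps^{1/3-}$.

Much more is known when the environment is independent in time. For white-in-time noise, see \cite{MSZ,CNN}. Lattice polymers are diffusive in the whole weak disorder regime \cite{CY,La}. Junk and Lacoin proved that outside this regime the partition function decays exponentially \cite{JL1,JL2}, and that inside it the partition function has all moments of order below $1+2/d$ \cite{JL3}. Hong, Xiong and Xu \cite{HXX} carried the argument of \cite{JL1} over to a model in continuous space. Junk identified the fluctuation exponent beyond the $L^2$ regime \cite{J1} and proved point-to-point moment bounds \cite{J2}. A local limit theorem in the full weak disorder regime appeared in \cite{JL4}. Rates for the polymer martingale in the $L^2$ regime are in \cite{CL,CN}.

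When $V$ is correlated in time, $\Psi$ is no longer a martingale in law, the underlying path measure depends on $\beta$, and the diffusivity is renormalized. We know of no earlier result on pointwise homogenization of \eqref{pde} beyond small $\beta$.

\subsection*{The stationary solution and the leading-order term}

Define
\[
p_*=\sup\Big\{p\in[1,2]:\sup_{s}\E\Psi(s,0)^p<\infty\Big\},\qquad \sigma(p)=d-\frac{d+2}{p}.
\]
Note that $\sigma(1+2/d)=0$ and $\sigma(2)=d/2-1$. Our main result removes the smallness assumption from \cite[Theorems 1.1 and 1.3]{DGRZ}.

\begin{thm}\label{main}
For each $\beta>0$, exactly one of the following holds.
\begin{enumerate}
\item[\rm(S)] There are $c,C>0$ such that $\E\Psi(s,y)^{1/2}\le Ce^{-cs}$ for all $s,y$.
\item[\rm(W)] We have $p_*\ge1+2/d$. The equation in \eqref{pde} has a space-time-stationary solution $\tPsi>0$ with mean $\cb$ such that, for $1\le p<p_*$, $t>0$ and $x,y\in\R^d$,
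\[
\lim_{s\to\infty}\|\Psi(s,y)-\tPsi(s,y)\|_p=0,\qquad
\lim_{\eps\to0}\|u^\eps(t,x)-\ub(t,x)\tPsi^\eps(t,x)\|_p=0 .
\]
\end{enumerate}
\end{thm}

In case (S), every solution with bounded data decays exponentially, so the range of $\beta$ in (W) cannot be enlarged. Case (W) occurs if and only if $s^{-1}\log\Psi(s,0)\to0$ in probability.

We say that $\beta$ is in the \emph{$L^2$ regime} if $\sup_s\E\Psi(s,0)^2<\infty$. This includes the small $\beta$ of \cite{DGRZ}. Case (W) reaches well beyond it: by Proposition~\ref{phase}, the set of such $\beta$ is closed and bounded, and it contains a point where $p_*=1+2/d$. We call $p$ \emph{admissible} if $1+2/d<p<p_*$, or if $p=2$ and $\beta$ is in the $L^2$ regime.

\begin{thm}\label{rate}
In case \textup{(W)}, for $1\le p<p_*$,
\[
\|\Psi(s,y)-\tPsi(s,y)\|_p=s^{-\sigma(p_*)/2+o(1)}\qquad\text{as }s\to\infty .
\]
For admissible $p$, the left side is at most $Cs^{-\sigma(p)/2}$. In the $L^2$ regime, it lies between two positive multiples of $s^{-(d-2)/4}$ for all $p\in[1,2]$ and large $s$.
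\end{thm}

\subsection*{Higher-order approximations}

For admissible $p$, write $\sigma=\sigma(p)$ and set
\[
r_p(\eps)=\begin{cases}\eps^\sigma,&\sigma<1,\\ \eps|\log\eps|^{1/p},&\sigma=1,\\ \eps,&\sigma>1,\end{cases}\qquad 0<\eps<1/2 .
\]
Lemma~\ref{annealed} provides an analytic function $\Lambda(\theta)=\frac a2\theta\cdot\theta+O(|\theta|^4)$. The corrector equations are obtained by inserting a formal series $\Psi^\theta=\sum_\alpha\theta^\alpha\Psi_\alpha$ into
\begin{equation}\label{twisted}
\partial_s\Psi^\theta=\tfrac12\Delta\Psi^\theta+\theta\cdot\nabla\Psi^\theta+\big(\beta V-\lambda+\tfrac12\theta\cdot\theta-\Lambda(\theta)\big)\Psi^\theta .
\end{equation}
At first order this is the corrector equation of \cite[Section 5]{DGRZ}, where the existence of a stationary solution was left open. Put $\ub^\eps=\cb^{-1}\E u^\eps$. For fixed $t>0$ we will see that $\ub^\eps=\ub+O(\eps^2)$, together with all spatial derivatives.

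\begin{thm}\label{expansion}
Let $p$ be admissible.
\begin{enumerate}
\item[\rm(i)] We have $\|u^\eps(t,x)-\ub(t,x)\Psi^\eps(t,x)\|_p\le Cr_p(\eps)$, uniformly in $x$ and in bounded $t$.
\item[\rm(ii)] The corrector equations have stationary solutions $\tPsi_\alpha\in L^p$ for $|\alpha|<\sigma$, with $\tPsi_0=\tPsi$, such that for each $t>0$ and $x$,
\begin{equation}\label{exp}
\Big\|u^\eps(t,x)-\sum_{|\alpha|<\sigma}\eps^{|\alpha|}\tPsi^\eps_\alpha(t,x)\,\partial^\alpha\ub^\eps(t,x)\Big\|_p\le
\begin{cases}C\eps^\sigma,&\sigma\notin\mathbb N,\\ C\eps^\sigma|\log\eps|^{1/p},&\sigma\in\mathbb N.\end{cases}
\end{equation}
\item[\rm(iii)] If $\ub(t,x)\ne0$, then the left side of \eqref{exp} is at least $c\eps^{d/2-1}$ for small $\eps$. Also, $\|u^\eps(t,x)-\ub(t,x)\tPsi^\eps(t,x)\|_1\ge\eps^{\sigma(p_*)+o(1)}$.
\end{enumerate}
\end{thm}

In particular, in the $L^2$ regime a stationary first corrector exists when $d\ge5$.

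As explained in \cite{DGRZ}, the term $\ub\Psi^\eps$ does not capture the fluctuations of $\int gu^\eps$, which have size $\eps^{d/2-1}$. The missing part can be recovered from a constant-coefficient equation, in the spirit of the pathwise theory of fluctuations in \cite{DGO}. Let
\[
\partial_tv^\eps=\tfrac a2\Delta v^\eps+a\nabla\Psi^\eps\cdot\nabla\ub,\qquad v^\eps(0,\cdot)=0,\qquad\qquad q^\eps=u^\eps-\ub\Psi^\eps-v^\eps .
\]

\begin{thm}\label{weak}
In the $L^2$ regime, for $t>0$ and $g\in\mathcal C_c^\infty(\R^d)$, we have $\E q^\eps(t,\cdot)=O(\eps^2)$ and
\[
\operatorname{Var}\Big(\eps^{-d/2+1}\int g(x)q^\eps(t,x)\dd x\Big)\le Cr_2(\eps)^2 .
\]
\end{thm}

The right side is of order $\eps$, $\eps^2|\log\eps|$ and $\eps^2$ for $d=3$, $d=4$ and $d\ge5$ respectively. The variance bound in the proof of \cite[Theorem 1.5]{DGRZ} is $\eps^{2/3-}$.

Some questions remain. We do not prove that the set of $\beta$ in case (W) is an interval; the monotonicity argument of \cite{CY} is unavailable because the path measure changes with $\beta$. We also do not remove the $o(1)$ in Theorem~\ref{rate} outside the $L^2$ regime, or show that the logarithms are needed.

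\subsection*{Ideas of the proofs and outline}

Section~\ref{s2} rewrites the problem as a polymer over a Markov chain of path segments. The chain and the resulting martingale go back to \cite{GRZ}.

Section~\ref{s3} proves a convolution inequality for point-to-point moments. It gives a differential inequality for their generating function, of the kind used for susceptibilities in \cite{AN}. As a result, these moments either have rapidly growing partial sums or decay at the heat-kernel rate.

Section~\ref{s4} proves the dichotomy. It uses the size-biased measure of \cite{Bi} and the finite-volume criterion of \cite{CV}. From \cite{JL1,JL3} we take the idea of tracking the supremum of the point-to-point partition function, its supermultiplicativity, and the test that detects strong disorder. The proof in \cite{JL1} also needs a localization theorem and the strict inequality between the $L^2$ and weak disorder thresholds, neither of which is available here. We replace them by a count of returns along the spine, the inequality of Section~\ref{s3}, and a three-replica computation.

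Sections~\ref{s5} and \ref{s6} prove the pointwise upper bounds, Section~\ref{s7} the lower bounds, and Section~\ref{s8} Theorem~\ref{weak}. The constants $c,C>0$ may change from line to line and may depend on $d,\mu,\nu,\beta$, the exponents and the fixed data.

\section{The tilted Brownian motion and the noise slabs}\label{s2}

\subsection{Notation}

Let $\phi(s,y)=\mu(s)\nu(y)$, and let $\xi$ be the time reversal of $\dd W$. We call the restriction of $\xi$ to $[k-1,k]\times\R^d$ \emph{slab $k$}, and let $\cF_n$ be generated by slabs $1,\dots,n$. For a path $B$ defined on an interval $I$, put
\[
h(r,z)=\beta\int_I\phi(r-\tau,B_\tau-z)\dd\tau\ge0,\qquad H_k=\int_{k-1}^k\!\int h\dd\xi,\qquad \rho_k(B,B')=\int_{k-1}^k\!\int hh'\dd z\dd r,
\]
where $h'$ is built from $B'$. Set $v_k=\rho_k(B,B)$ and $\cE_k=e^{H_k-v_k/2}$. Then $\beta\int_IV(-\tau,B_\tau)\dd\tau=\sum_kH_k$ and $0\le\rho_k\le C$. The variable $H_k$ depends only on slab $k$ and on the path during $[k-2,k]$.

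A \emph{state} is a continuous path $\omega:[-\ell,0]\to\R^d$ with $0\le\ell\le1$. Points of $\R^d$ are states with $\ell=0$. A function on $\R^d$ is regarded as a function of $\omega(0)$, and $e_\theta(y)=e^{\theta\cdot y}$. The state $X_t$ of a path is its restriction to $I\cap[t-1,t]$, shifted in time. Under $\mathbb E^\omega$, we have $X_0=\omega$ and the path is Brownian after time $0$. Define
\[
Z_Tf(\omega)=\mathbb E^\omega\Big[\exp\Big\{\sum_{k\ge1}H_k-\lambda T\Big\}f(B_T)\Big],
\]
where the domain of the path ends at $T$. Then $Z_Tf(y)$ is the value at $(0,y)$ of the solution that equals $f$ at time $-T$. It depends on slabs $1,\dots,\lfloor T\rfloor+2$.

We use the random operators and the annealed semigroup
\[
\sK_kU(\omega)=\mathbb E\big[e^{H_k-\lambda}U(X_k)\,\big|\,X_{k-1}=\omega\big],\qquad
\sP^tU(\omega)=\mathbb E^\omega\big[e^{\frac12\int_0^t\int h^2-\lambda t}\,U(X_t)\big].
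\]
Thus $\E\sK_k=\sP:=\sP^1$. For integers $0\le k\le T$,
\begin{equation}\label{cond}
\E[Z_Tf\mid\cF_k]=\sK_1\cdots\sK_k\sP^{T-k}(\sG f).
\end{equation}
Here $\sG(X_T)=\exp\{\frac12\int_T^{T+1}\int h^2\}$, computed for the path ending at $T$. This function is translation invariant and takes values in $[1,C]$.

\subsection{The Markov chain}

For $\theta\in\mathbb C^d$, let $\sP_\theta^tU=e_{-\theta}\sP^t(e_\theta U)$. This operator acts on bounded translation-invariant functions of the state, with the supremum norm.

\begin{lem}\label{annealed}
There is a unique $\lambda$ for which the following holds. For $|\theta|\le\theta_0$ there are a number $\Lambda(\theta)$, a function $\psi_\theta$ and a functional $\pi_\theta$, all analytic in $\theta$, such that $\sP_\theta^t\psi_\theta=e^{t\Lambda(\theta)}\psi_\theta$, $\psi_\theta(0)=1$, and
\begin{equation}\label{spec}
\|\sP_\theta^t-e^{t\Lambda(\theta)}\psi_\theta\otimes\pi_\theta\|\le Ce^{-ct},\qquad t\ge0 .
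\end{equation}
Moreover, $c\le\psi:=\psi_0\le C$, $\Lambda(\theta)=\frac a2\theta\cdot\theta+O(|\theta|^4)$ with $a>0$, and $b(\theta):=\pi_\theta(\sG)=\cb+O(|\theta|^2)$ with $\cb>0$. For all $\vartheta\in\R^d$ and $t\ge0$,
\begin{equation}\label{osc}
\|\sP_{i\vartheta}^t-e^{-at|\vartheta|^2/2}\sP_0^t\|\le C|\vartheta| .
\end{equation}
\end{lem}

\begin{proof}
The kernel of $\sP^1_0$ has a density, bounded above and below, with respect to the law of a Brownian segment. By Birkhoff's theorem \cite{Bk}, it has a simple positive leading eigenvalue, a spectral gap, and an eigenfunction bounded above and below. Choose $\lambda$ so that the eigenvalue is $1$.

The map $\theta\mapsto\sP^1_\theta$ is entire, so analytic perturbation theory \cite[Chapter VII]{Ka} gives \eqref{spec} for integer $t$. The rank-one spectral projection commutes with the semigroup, which gives \eqref{spec} for all $t$. The functions $\Lambda$ and $b$ are invariant under orthogonal maps and real for real $\theta$. This gives their expansions and shows that they are real for imaginary $\theta$.

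Take $\theta$ real, and weight Wiener measure by $\exp\{\sum_{k\le n}v_k/2+\theta\cdot B_n\}$, normalized. Cut the path into increments of unit duration. Each $v_k$ is bounded and involves two consecutive increments. Given the even increments, the odd ones are therefore independent, and the law of each dominates $c$ times the law of Brownian motion with drift $\theta$. Hence we may write
\begin{equation}\label{coin}
B_n=\sqrt N\,\mathcal N+B',
\end{equation}
where $N$ is binomial with parameters $\lceil n/2\rceil$ and $c$, and $\mathcal N$ is a standard Gaussian vector independent of $(N,B')$. For $\theta=0$, the covariance of $B_n$ is thus at least $cn$. By \eqref{spec} it equals $an+O(1)$, so $a>0$.

The bound \eqref{osc} is trivial for $|\vartheta|\ge\theta_0/2$. For smaller $\vartheta$ it follows from \eqref{spec}, since by Cauchy's estimate the remainder there has derivative $O(e^{-ct})$ in $\theta$.
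\end{proof}

We fix $\theta_0$ so small that $b$ does not vanish and $\Lambda$ is decreasing along imaginary rays. Let $\Q^\omega$ be the Markov path measure whose density on $[0,n]$, relative to Wiener measure, is $e^{\sum_{k\le n}v_k/2-\lambda n}\psi(X_n)/\psi(\omega)$. Then
\[
\sK_1\cdots\sK_nU(\omega)=\psi(\omega)\,\Q^\omega\big[\cE_1\cdots\cE_n\,(U/\psi)(X_n)\big].
\]
For $j\in\mathbb Z^d$, let $Q_j=j+[0,1)^d$, and write $\lfloor y\rfloor=j$ if $y\in Q_j$. Let $\varpi_j$ be the law of the following random state: $\omega(0)$ is uniform in $Q_j$, and $(\omega(-s)-\omega(0))_{s\le1}$ is an independent Brownian motion conditioned to stay in the unit ball. Put
\[
O_I=\exp\Big\{\sup_{s,t\in I}|B_s-B_t|\Big\},\qquad O_k=O_{[k-2,k+1]},\qquad\Gamma_n(y)=n^{-d/2}e^{-c|y|/\sqrt n},
\]
where only times in the domain of the path are counted.

\begin{lem}\label{chain}
\begin{enumerate}
\item[\rm(a)] If $\omega(0)=\omega'(0)$, the laws of $B|_{[0,\infty)}$ under $\Q^\omega$ and $\Q^{\omega'}$ are within a constant factor of each other.
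\item[\rm(b)] If $\omega(0)$ is within distance $1$ of $Q_j$, then $\Q^\omega(X_2\in\cdot\,,\ \sup_{[0,2]}|B-j|\le\sqrt d+3)\ge c\varpi_j$.
\item[\rm(c)] For small fixed $\epsilon_0>0$ and $\omega(0)\in Q_j$, the event $\sup_{[1,3]}|B-j|\le\epsilon_0$ has $\Q^\omega$-probability at least $c$. Any two paths in this event have $\rho_3\ge c$.
\item[\rm(d)] For $n\ge1$, we have $\Q^\omega(B_n\in Q_j)\le C\Gamma_n(j-\omega(0))$. For $n\ge3$,
\[
\Q^\omega\big[O_{[0,3]}O_{[n-3,n]};\,B_n\in\mathrm dy\big]\le C\Gamma_n(y-\omega(0))\dd y .
\]
\end{enumerate}
\end{lem}

\begin{proof}
In (a), the two densities differ only through $v_1$ and $\psi(\omega)$. On a bounded time interval, $\Q^\omega$ is comparable to Wiener measure. This gives (b), by reversibility of Brownian motion with respect to Lebesgue measure. It also gives (c), because $\nu$ is continuous and $\phi\ge0$.

By \eqref{coin}, each cell has probability at most $Cn^{-d/2}$ under the measure tilted by $\theta$. Take $\omega(0)=0$, $\theta=\theta_0j/(|j|\sqrt n)$, and undo the tilt using \eqref{spec}. This gives the first bound in (d). For the second, split off the first and last three steps. Their kernels, including the factors $O$, are at most $Ce^{-|z|}$ by the Gaussian tail of the Brownian bridge.
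\end{proof}

\subsection{Removing and averaging a slab}

\begin{lem}\label{slab}
Let $m$ be a finite complex measure on paths with a common domain, independent of slab $k$. The expectations below are over that slab.
\begin{enumerate}
\item[\rm(a)] If $m\ge0$ has mass $\|m\|$ and $0<p\le4$, then $c\|m\|^p\le\E(\int\cE_k\dd m)^p\le C\|m\|^p$.
\item[\rm(b)] If $1\le p\le2$ and $t\in[k-2,k+1]$ is in the domain, then
\[
\E\Big|\int(\cE_k-1)\dd m\Big|^p\le C\sum_l\Big(\int O_k\one\{B_t\in Q_l\}\dd|m|\Big)^p .
\]
\end{enumerate}
\end{lem}

\begin{proof}
The upper bound in (a) is Minkowski's inequality for $p\ge1$ and Jensen's for $p<1$. For the lower bound, $\int\cE_k\dd m\ge c\|m\|e^{\bar H}$, where $\bar H$ is the $m$-average of $H_k$ and is centered.

In (b), the second moment is $\iint(e^{\rho_k}-1)\dd m\dd\bar m$. The integrand vanishes unless the ranges of the two paths over $[k-2,k]$ come within distance $1$. It is therefore at most $CO_kO_k'e^{-|B_t-B_t'|}$. Denoting the integrals on the right side of (b) by $m_l$, we bound the second moment by $C\sum m_l^2$. Finally, $(\sum m_l^2)^{p/2}\le\sum m_l^p$.
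\end{proof}

By (a), we may \emph{remove} or \emph{insert} a bounded number of factors $\cE_k$ in a positive quantity, at the cost of a constant factor in its $p$th moment. We will combine (b) with the inequality of \cite{vBE}: for martingale differences and $1\le p\le2$,
\begin{equation}\label{vbe}
\E\Big|\sum_k\Delta_k\Big|^p\le C\sum_k\E|\Delta_k|^p .
\end{equation}

Define
\[
\zeta_n^\omega(j)=\Q^\omega[\cE_1\cdots\cE_n;\,B_n\in Q_j],\qquad M_n^\omega=\sum_j\zeta_n^\omega(j).
\]
The process $M_n^\omega$ is a martingale with mean one. We omit the superscript, also on $\Q$, when $\omega$ is averaged over $\varpi_0$. The central quantity of the paper is
\[
F_p(n)=\sum_j\E\zeta_n(j)^p,\qquad F_p(0)=1 .
\]

\begin{lem}\label{start}
Let $1/2\le p\le4$ and $n\ge1$. Let a superscript $\sharp$ denote any initial law with $\omega(0)\in Q_0$. Then
\[
\E\zeta_n^\sharp(j)^p\le C\sum_le^{-|l|}\,\E\zeta_{n-1}(j-l)^p,\qquad \E\Psi(T,0)^p\asymp\E(M^0_{\lfloor T\rfloor})^p .
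\]
If $p\ge1$, then also $\E(M_n^\sharp)^p\le C\E M_{n-1}^p$ and $\E M_n^p\le C\E(M_n^0)^p$.
\end{lem}

\begin{proof}
Remove slabs $1$ and $2$. The remaining weights see only the path after time $1$. By Lemma~\ref{chain}(a), its law is dominated by $C\sum_le^{-2|l|}\Q^{\varpi_l}$. Apply H\"older's inequality if $p\ge1$, or subadditivity if $p<1$, and reinsert slab $2$. This proves the two bounds involving $\sharp$. For the statement about $\Psi$, remove the last two slabs. For the last bound, remove slab $1$, apply Lemma~\ref{chain}(a), and use Minkowski's inequality in the starting point.
\end{proof}

\begin{lem}\label{incr}
Let $1\le p\le2$, $0\le\eta\le1$, $k\ge2$ and $|U|\le e^{\eta|\cdot|}$. Then $\Delta_k=\sK_1\cdots\sK_{k-1}(\sK_k-\sP)U(\omega)$ satisfies
\[
\E\big[|\Delta_k|^p\mid\cF_{k-2}\big]\le C\sum_le^{p\eta|l|}\zeta_{k-2}^\omega(l)^p .
\]
The same holds when $\omega$ is averaged over $\varpi_0$, and for the increments of $\E[Z_Tf(\omega)\mid\cF_k]$ with $k>\lfloor T\rfloor$ and $|f|\le e^{\eta|\cdot|}$.
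\end{lem}

\begin{proof}
Apply Lemma~\ref{slab}(b) with $t=k-2$, and remove slab $k-1$. Then integrate out the path after time $k-2$, using that $O_k^2$ has bounded conditional expectation.
\end{proof}

\section{The point-to-point moments}\label{s3}

In this section $1+2/d<p\le2$. We put
\[
\gamma=d(p-1)/2>1,\qquad\gamma'=\min(\gamma,3/2).
\]

\begin{prop}\label{gap}
If $\sum_{n\le N}F_p(n)=o(N^{\gamma'-1})$ as $N\to\infty$, then for some $\eta_0>0$ and all $n\ge1$,
\begin{equation}\label{decay}
\sum_je^{\eta_0|j|/\sqrt n}\,\E\zeta_n(j)^p\le Cn^{-\gamma}.
\end{equation}
\end{prop}

Write $f_n(j)=\E\zeta_n(j)^p$ and $F^\eta(n)=\sum_je^{\eta|j|}f_n(j)$. By Minkowski's inequality and Gaussian tails, these sums are finite. The proposition rests on the following inequality.

\begin{lem}\label{conv}
There is an $\eta_0>0$ such that, for $n\ge1$ and $0\le\eta\le\eta_0/\sqrt n$,
\begin{equation}\label{key}
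nF^\eta(n)\le C\sum_{\substack{k+m+k'=n\\ m\ge1}}F^\eta(k)\,m^{1-\gamma}\,F^\eta(k').
\end{equation}
\end{lem}

\begin{proof}
We may assume $n\ge3$. For a path functional $\Phi\ge0$, write $\langle\Phi\rangle_J=\Q[\Phi\prod_{k\in J}\cE_k]$. Let $\Phi=\one\{B_n\in Q_j\}$, and remove slabs $1$ and $n$. Fix $1\le m\le n-1$, and reveal slabs $2,\dots,m$ in increasing order. By \eqref{vbe} and Lemma~\ref{slab}(b),
\[
f_n(j)\le C\E\langle\Phi\rangle^p_{[m+1,n-1]}+C\sum_{k=2}^m\sum_l\E\big\langle\Phi\,O_k\one\{B_{k-2}\in Q_l\}\big\rangle^p_{[2,k-1]\cup[m+1,n-1]} .
\]
Expand each term again, now revealing slabs $n-1,\dots,m+1$ in decreasing order. At slab $k'$, use Lemma~\ref{slab}(b) with $t=k'+1$. The terms involving both indices are
\[
\E\big\langle\Phi\,O_kO_{k'}\one\{B_{n_1}\in Q_l,\ B_{n_2}\in Q_{l'}\}\big\rangle^p_{[2,k-1]\cup[k'+1,n-1]},\qquad n_1=k-2,\quad n_2=k'+1 .
\]
For the terms without $k$, set $n_1=0$ and $l=0$. For the terms without $k'$, set $n_2=n$ and $l'=j$. In all cases $n_1<m<n_2$ and $n_2-n_1\ge3$.

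Remove the slabs $k-1$, $k'+1$ and $k'+2$, where present. The remaining weights see only the path before $n_1$ and after $n_2$, and they use disjoint slabs. Lemma~\ref{chain}(d) bounds the middle portion of the path. Lemma~\ref{chain}(a) restarts the last portion from $\varpi_{l'}$. After reinserting the missing slabs, we find that the term is at most
\[
Cf_{n_1}(l)\,\Gamma_{n_2-n_1}(l'-l)^p\,f_{n-n_2}(j-l').
\]
Each pair $(n_1,n_2)$ arises at most four times. Now sum over $m$. A given pair is counted for fewer than $n_2-n_1$ values of $m$, so
\[
(n-1)f_n\le C\sum_{0\le n_1<n_2\le n}(n_2-n_1)\,f_{n_1}*\Gamma^p_{n_2-n_1}*f_{n-n_2}.
\]
It remains to sum against $e^{\eta|j|}$, using $\sum_je^{\eta|j|}\Gamma_m(j)^p\le Cm^{-\gamma}$ for $m\le n$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{gap}]
Let $\widehat F(z)=\sum F_p(n)z^n$. By hypothesis, $\widehat F(z)=o((1-z)^{1-\gamma'})$ as $z\uparrow1$. Inequality \eqref{key} with $\eta=0$ gives
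\[
\widehat F'(z)\le C\widehat F(z)^2\sum_{m\ge1}m^{1-\gamma}z^{m-1}.
\]
Dividing by $\widehat F^2$ and integrating from $z$ to $1$, we obtain
\[
\frac1{\widehat F(z)}-\frac1{\widehat F(1)}\le C\sum_{m\ge1}m^{-\gamma}(1-z^m)\le C(1-z)^{\gamma'-1}.
\]
Taking $z$ close to $1$ shows that $\Sigma:=\widehat F(1)$ is finite.

Fix a large $N$ and let $\eta=\eta_0/\sqrt N$. Suppose that $n\le N$ and $\sum_{k<n}F^\eta(k)\le2\Sigma$. In \eqref{key}, one of $k,m,k'$ is at least $n/3$. Hence
\[
F^\eta(n)\le C\Sigma^2n^{-\gamma}+\epsilon_n\max_{n/3\le k<n}F^\eta(k),\qquad\epsilon_n=\frac{C\Sigma}n\sum_{m\le n}m^{1-\gamma}\to0 .
\]
Choose $n_0$ such that $3^\gamma\epsilon_n\le1/2$ for $n\ge n_0$. Choose $K\ge2C\Sigma^2$ such that $F^{\eta_0}(n)\le Kn^{-\gamma}$ for $1\le n\le n_0$. Then choose $n_1$ with $K\sum_{n>n_1}n^{-\gamma}\le\Sigma/2$. None of these choices depends on $N$, and for large $N$ we have $\sum_{n\le n_1}F^\eta(n)\le3\Sigma/2$. Induction on $n\le N$ now gives both $F^\eta(n)\le Kn^{-\gamma}$ and $\sum_{k\le n}F^\eta(k)\le2\Sigma$. The case $n=N$ is \eqref{decay}.
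\end{proof}

\section{The dichotomy}\label{s4}

The goal of this section is the following statement.

\begin{prop}\label{dich}
Suppose that \textup{(S)} fails. Then $p_*\ge1+2/d$, we have $F_p(n)\to0$ for $1<p<p_*$, and \eqref{decay} holds for every admissible $p$.
\end{prop}

\subsection{The size-biased measure}

Under $\tP$, let the \emph{spine} $\tB$ have law $\Q$, and let $\xi=\xi^0+\tilde h$. Here $\xi^0$ is an independent white noise and $\tilde h$ is built from $\tB$. Let $\widetilde\cF_n$ be generated by $\cF_n$ and the spine up to time $n$. By the Cameron--Martin formula,
\[
\tE[\Phi;\,\tB_n\in Q_j]=\E[\Phi\,\zeta_n(j)]\qquad\text{for $\cF_n$-measurable }\Phi\ge0 .
\]
Put $Y_n=\zeta_n(\lfloor\tB_n\rfloor)$. Then $Y_0=1$ and $F_p(n)=\tE Y_n^{p-1}$. Define
\[
G_N(A)=\tP\Big(\max_{m\le N}Y_m\ge A\Big),\qquad G(A)=\lim_{N\to\infty}G_N(A),\qquad\tau_A=\inf\{n:Y_n\ge A\}.
\]
Let $\zeta^{n,j}_m$ be the copy of $\zeta_m$ that starts from $\varpi_j$ at time $n+2$ and uses the later slabs. With $j=\lfloor\tB_n\rfloor$, put $Y_m^n=\zeta_m^{n,j}(\lfloor\tB_{n+2+m}\rfloor)$.

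\begin{lem}\label{restart}
There is a $c_0\in(0,1)$ such that, for all $n,N\ge0$ and $A>0$,
\[
\tP\big(\exists m\le N:\ Y_m^n\ge A\text{ and }Y_{n+2+m}\ge c_0AY_n\ \big|\ \widetilde\cF_n\big)\ge c_0G_N(A).
\]
If the condition on $Y_{n+2+m}$ is dropped, this holds for any initial state of the spine.
\end{lem}

\begin{proof}
Let $j=\lfloor\tB_n\rfloor$ and $\mathfrak m_n=\Q[\cE_1\cdots\cE_n;\,X_n\in\cdot\,]$. Let $V'(\tau,y)$ be the part of $V(-\tau,y)$ generated by slabs $n+1$ and $n+2$. For any path,
\[
H_{n+1}+H_{n+2}=\Xi(X_n)+\beta\int_n^{n+2}V'(\tau,B_\tau)\dd\tau,\qquad\text{where }\ \Xi(X_n)=\beta\int_{n-1}^nV'(\tau,B_\tau)\dd\tau .
\]
Let $S$ be the supremum of $|V'|$ over $[n,n+2]\times\{|y-j|\le\sqrt d+3\}$. Let $\bar\Xi$ be the average of $\Xi$ under the normalized restriction of $\mathfrak m_n$ to $\{\omega(0)\in Q_j\}$. Lemma~\ref{chain}(b) and Jensen's inequality give
\[
\mathfrak m_{n+2}\ge c\,Y_n\,e^{\bar\Xi-2\beta S}\,\varpi_j .
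\]
Given $\widetilde\cF_n$ and the whole spine, $V'$ is a smooth centered Gaussian field of fixed law plus a uniformly bounded function. So $|\bar\Xi|+S$ has bounded conditional expectation. Therefore the event $\{\mathfrak m_{n+2}\ge c_1Y_n\varpi_j\}$ has conditional probability at least $1/2$, for some constant $c_1>0$.

By Lemma~\ref{chain}(b), given $\widetilde\cF_n$, the law of the state of the spine at time $n+2$, restricted to this event, dominates $c\varpi_j$. On the event we have $Y_{n+2+m}\ge c_1Y_nY_m^n$. If the state of the spine at time $n+2$ has law $\varpi_j$, then $Y^n$ has the law of $Y$. This proves the first claim. The second uses only Lemma~\ref{chain}(b).
\end{proof}

Applying the lemma at a first passage time gives
\[
G_{N'+N+2}(c_0A'A)\ge c_0G_{N'}(A')G_N(A).
\]
Define
\[
\kappa=\inf_{A>1/c_0}\frac{-\log(c_0G(A))}{\log(c_0A)}\in[0,\infty].
\]
By definition,
\begin{equation}\label{Gup}
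G(A)\le CA^{-\kappa},\qquad A\ge1,
\end{equation}
with any finite exponent if $\kappa=\infty$. If $\kappa<\kappa'<\infty$, there are $A_0>1/c_0$ and $N_0$ with $c_0G_{N_0}(A_0)\ge(c_0A_0)^{-\kappa'}$. Iterating the supermultiplicative inequality, we get
\begin{equation}\label{Glow}
G_N(A)\ge cA^{-\kappa'}\qquad\text{for }A\ge1\text{ and }N\ge C\log(2A).
\end{equation}

The next lemma counts returns of $Y$ to a given level. Each return is a chance to exceed $A$, so there cannot be many of them before $\tau_A$.

\begin{lem}\label{count}
If $\kappa<\kappa'<\infty$, $A\ge1$ and $0<\delta\le A$, then
\[
\sum_n\tP(n<\tau_A,\ Y_n\ge\delta)\le C(A/\delta)^{\kappa'}G(A).
\]
\end{lem}

\begin{proof}
Take $\kappa''\in(\kappa,\kappa')$, $A'=A/(c_0\delta)$ and $N=\lceil C\log(2A')\rceil$. By Lemma~\ref{restart} and \eqref{Glow},
\[
c(A')^{-\kappa''}\,\tP(n<\tau_A,\ Y_n\ge\delta)\le\tP(n<\tau_A\le n+N+2).
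\]
The sum of the right side over $n$ is at most $(N+2)G(A)$.
\end{proof}

\subsection{The possible values of \texorpdfstring{$\kappa$}{kappa}}

\begin{lem}\label{zero}
If $\kappa=0$, then \textup{(S)} holds.
\end{lem}

\begin{proof}
Split $\zeta_{n+m+1}$ according to the cell occupied at time $n$. Subadditivity of the square root and Lemma~\ref{start} give
\begin{equation}\label{submult}
F_{1/2}(n+m+1)\le C_1F_{1/2}(n)F_{1/2}(m).
\end{equation}
Also $\E\Psi(T,0)^{1/2}\le CF_{1/2}(\lfloor T\rfloor-1)$. So it suffices to find one $n$ with $C_1F_{1/2}(n)<1$.

Let $A=n^{3d+3}$. Let $\cA\in\cF_n$ be the event that one of the copies $\zeta^{m,j}$, with $m\le n-2$ and $|j|\le n$, has total mass at least $A$ at some time up to $n$. Doob's inequality gives $\PP(\cA)\le Cn^{-2d-2}$.

By \eqref{Glow} with small $\kappa'$, we have $G_N(A)\ge cn^{-1/2}$ for some $N=O(\log n)$. Apply Lemma~\ref{restart} in successive blocks of length $N+2$, and use Lemma~\ref{chain}(d) to keep the spine in the ball of radius $n$. This gives $\tP(\cA^c)\le Ce^{-cn^{1/2}/\log n}$. Hence
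\[
\E M_n^{1/2}\le\PP(\cA)^{1/2}+\tP(\cA^c)^{1/2}\le Cn^{-d-1}.
\]
It follows that $F_{1/2}(n)\le Cn^d\,\E M_n^{1/2}+C\sum_{|j|>n}\Gamma_n(j)^{1/2}\to0$.
\end{proof}

\begin{lem}\label{pos}
If $0<\kappa<\infty$, then $\kappa\ge2/d$, $p_*\le1+\kappa$, and $F_p(n)\to0$ for $1<p<1+\kappa$.
\end{lem}

\begin{proof}
For $L\ge1$ we have $\tP(Y_n<\delta)\le C\delta L^d+\Q(|B_n|>L)$. Thus $\tP(Y_n\ge cN^{-d/2})\ge3/4$ for all $n\le N$. Fix $A$ with $G(A)\le1/4$. Lemma~\ref{count} gives $N/2\le CN^{d\kappa'/2}$ for all $N$ and every $\kappa'>\kappa$. So $\kappa\ge2/d$.

Since $Y_n\le M_n$, optional stopping gives $G(A)\le A^{1-p}\sup_n\E M_n^p$. Together with \eqref{Glow} and Lemma~\ref{start}, this shows that $p_*\le1+\kappa$.

Finally, Lemma~\ref{count} and \eqref{Gup} show that $Y_n\to0$ almost surely under $\tP$. By \eqref{Gup}, $\sup_nY_n^{p-1}$ is integrable for $p<1+\kappa$. Hence $F_p(n)\to0$.
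\end{proof}

\begin{lem}\label{small}
If $0<\kappa<1$, then $\PP(\sup_nM_n\ge A)\le CA^{-1-\kappa}$ for $A\ge1$.
\end{lem}

\begin{proof}
Let $\tau'=\inf\{n:\max_j\zeta_n(j)\ge A\}$, so that $\tau'\le\tau_A$. Then
\[
A\,\PP(\tau'=n)\le\E\Big[\sum_j\zeta_n(j)\one\{\zeta_n(j)\ge A\};\ \tau'=n\Big]=\tP(\tau'=n,\ Y_n\ge A).
\]
Summing over $n$ gives $\PP(\tau'<\infty)\le G(A)/A$. Next, Lemma~\ref{count} with $\kappa'<1$ gives
\[
\E\sum_{n<\tau'}\sum_j\zeta_n(j)^2=\tE\sum_{n<\tau'}Y_n\le\int_0^A\sum_n\tP(n<\tau_A,\ Y_n\ge\delta)\dd\delta\le CAG(A).
\]
The event $\{k\le\tau'+1\}$ belongs to $\cF_{k-2}$. So Lemma~\ref{incr} yields $\E M^2_{n\wedge(\tau'+1)}\le C+CAG(A)$. Doob's inequality and \eqref{Gup} finish the proof.
\end{proof}

\begin{lem}\label{middle}
If $2/d<\kappa\le1$, then \eqref{decay} holds for all $p<1+\kappa$ close enough to $1+\kappa$. If $1<\kappa<2$, it holds for $p=2$.
\end{lem}

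\begin{proof}
Let $\kappa'=(1+\epsilon)\kappa$, and apply Lemma~\ref{count} with $A=N^{1/\kappa}\max(\delta,1)$. We get
\[
\sum_{n\le N}\tP(Y_n\ge\delta)\le\big(C(A/\delta)^{\kappa'}+N+1\big)G(A)\le CN^\epsilon\max(\delta^{-\kappa'},\delta^{-\kappa}).
\]
For $\delta\le N^{-1/\kappa}$, use instead the bound $N+1$. Integrating against $\delta^{p-2}\dd\delta$, with $p<1+\kappa$, gives
\[
\sum_{n\le N}F_p(n)\le CN^{1-(p-1)/\kappa+2\epsilon}.
\]
If $\kappa\le1$, the exponent can be made arbitrarily small, while $\gamma'-1$ stays bounded away from zero. If $1<\kappa<2$ and $p=2$, the exponent is less than $1/2=\gamma'-1$ for small $\epsilon$. In both cases Proposition~\ref{gap} applies.
\end{proof}

The remaining case resembles the second-moment computation behind the Harris criterion for pinning models.

\begin{lem}\label{large}
If $\kappa\ge2$, then \eqref{decay} holds for $p=2$.
\end{lem}

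\begin{proof}
By \eqref{Gup}, $F_{3-\epsilon}$ is bounded for every $\epsilon\in(0,1)$. Also $F_4(n)\le C^n$. By H\"older's inequality, $F_3$ grows subexponentially.

With three independent paths and $\rho_k^{ii'}=\rho_k(B^i,B^{i'})$, we have
\[
F_3(n)=\Q^{\otimes3}\Big[\exp\sum_{k\le n}(\rho_k^{01}+\rho_k^{02}+\rho_k^{12});\ \lfloor B_n^0\rfloor=\lfloor B_n^1\rfloor=\lfloor B_n^2\rfloor\Big].
\]
Let $L(n)$ be the same expression without $\rho^{12}$. Conditioning on $B^0$ and using Jensen's inequality gives $L(n)\ge F_2(n)^2$.

Let $D_m$ be the event that the three paths lie in a common cell $Q_j$ at time $m$ and stay within $\epsilon_0$ of $j$ during $[m+1,m+3]$. By Lemma~\ref{chain}(c),
\[
\exp\sum_{k\le n}\rho_k^{12}\ge\prod_{m\le n-5}(1+c\one_{D_m}).
\]
Expand the product and keep the terms in which the selected times are at least $5$ apart. For each selected $m$, drop the nonnegative overlaps in slabs $m+1,\dots,m+5$. By Lemma~\ref{chain}(b) and (c), we may restart the three paths at time $m+5$, independently from $\varpi_j$, at the cost of a constant factor. In terms of generating functions,
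\[
\widehat F_3(z)\ge\widehat L(z)\sum_{i\ge0}\big(cz^5\widehat L(z)\big)^i .
\]
The left side is finite for all $z<1$. Hence $\sum_nF_2(n)^2\le\widehat L(1)\le1/c$. By the Cauchy--Schwarz inequality applied to the tail of this series, $\sum_{n\le N}F_2(n)=o(N^{1/2})$. Now apply Proposition~\ref{gap}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{dich}]
By Lemmas~\ref{zero} and \ref{pos}, $\kappa\ge2/d$.

Suppose that \eqref{decay} holds for $p'$, and let $1<p<p'$. Jensen's inequality under $\tP$ gives
\[
F_p(n)\le F_{p'}(n)^{(p-1)/(p'-1)}\le Cn^{-d(p-1)/2}.
\]
So \eqref{decay} also holds for $p$, provided $p>1+2/d$, by Proposition~\ref{gap}. In view of Lemmas~\ref{middle} and \ref{large}, it holds whenever $1+2/d<p<\min(1+\kappa,2)$.

Summability of $F_p$ implies that $M_n$ is bounded in $L^p$, by Lemma~\ref{incr} and \eqref{vbe}. Combining this with Lemmas~\ref{start}, \ref{pos} and \ref{small}, we find
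\begin{equation}\label{pstar}
p_*=\min(1+\kappa,2).
\end{equation}
We have also shown that $F_p(n)\to0$ for $1<p<p_*$.

It remains to treat $p=2$ in the $L^2$ regime. By Lemma~\ref{chain}(c),
\[
\E(M_{n+3}-M_{n+2})^2=\Q^{\otimes2}\big[e^{\sum_{k\le n+2}\rho_k}(e^{\rho_{n+3}}-1)\big]\ge cF_2(n).
\]
So $F_2$ is summable, and Proposition~\ref{gap} applies.
\end{proof}

\begin{prop}\label{phase}
The set of $\beta$ for which \textup{(S)} fails is bounded and closed in $(0,\infty)$. It contains a point at which $p_*=1+2/d$.
\end{prop}

\begin{proof}
The constants in \eqref{key} and \eqref{submult} are locally uniform in $\beta$, and each $F_p(n)$ is continuous in $\beta$. Case (S) is equivalent to $C_1F_{1/2}(n)<1$ for some $n$, so it is an open condition.

For boundedness, let $v_*=\|\mu\|_{L^1}^2\|\nu\|_{L^2}^2$. Then $\lambda\le\beta^2v_*/2$. Restrict the Feynman--Kac formula to paths in a small ball and apply Jensen's inequality. For any $\epsilon>0$ and large $n$, this gives
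\[
\E\Psi(n,0)^p\ge\exp\big\{n\big(\tfrac12\beta^2p^2(v_*-\epsilon)-\tfrac12\beta^2pv_*-C_\epsilon\big)\big\},
\]
with $C_\epsilon$ independent of $\beta$. Taking $p=1+1/d$ shows that $p_*<1+2/d$ for large $\beta$, so (S) holds there.

Besides \eqref{key}, the induction proving Proposition~\ref{gap} uses only finitely many values of $F^\eta$. It therefore applies at all nearby $\beta$, and summability of $F_p$ is an open condition for $p>1+2/d$. Hence $\{\beta:p_*>1+2/d\}$ is open. This set is bounded, and it is nonempty by \cite{DGRZ}. So it has a boundary point in $(0,\infty)$. At that point (S) fails and $p_*=1+2/d$.
\end{proof}

\section{The stationary solution and the leading term}\label{s5}

From now on we assume that (S) fails. The next lemma is a version of the comparison behind the proof of diffusivity in \cite{CY,La}.

\begin{lem}\label{compare}
Let $1<p<p_*$, and let $f=f_T$ be uniformly bounded. For each $m$,
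\[
\limsup_{T\to\infty}\big\|Z_Tf(0)-\E[Z_Tf(0)\mid\cF_m]\big\|_p\le C\|M_\infty^0-M_m^0\|_p .
\]
\end{lem}

\begin{proof}
Let $n=\lfloor T\rfloor$. The martingale increments after time $n$ tend to zero in $L^p$, by Lemmas~\ref{start} and \ref{incr} and the fact that $F_p(n)\to0$.

For $k\le n$, we have $\E[Z_Tf(0)\mid\cF_k]=\mathcal M_k(\Phi)$, where $\Phi=(\sP^{T-n}(\sG f)/\psi)(X_n)$ is bounded and
\[
\mathcal M_t(\Phi)=\Q^0[\Phi\,\cE_{[0,t]}],\qquad\cE_{[0,t]}=\exp\Big\{\int_0^t\!\int h\dd\xi-\frac12\int_0^t\!\int h^2\Big\}.
\]
This is a continuous martingale. Since $h\ge0$,
\[
\frac{\mathrm d}{\mathrm dt}\langle\mathcal M(\Phi)\rangle_t=\int\big|\Q^0[\Phi\,\cE_{[0,t]}\,h(t,z)]\big|^2\dd z\le\|\Phi\|_\infty^2\frac{\mathrm d}{\mathrm dt}\langle\mathcal M(1)\rangle_t .
\]
The Burkholder--Davis--Gundy and Doob inequalities give $\|\mathcal M_n(\Phi)-\mathcal M_m(\Phi)\|_p\le C\|M_n^0-M_m^0\|_p$.
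\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The two cases are clearly exclusive, so we must prove (W). Fix $1<p<p_*$. The martingale $M_n^0$ converges in $L^p$. By \eqref{cond} and \eqref{spec}, $\E[Z_T1(0)\mid\cF_m]\to\cb M_m^0$ in $L^p$ as $T\to\infty$. Lemma~\ref{compare} then gives $Z_T1(0)\to\cb M_\infty^0$.

By stationarity, the solution equal to $1$ at time $-T$ converges in $L^p$, uniformly in $y$ and locally uniformly in $s$. The limit $\tPsi$ is stationary and nonnegative, with mean $\cb$. It solves the equation in the sense of distributions, because $V$ has all moments, and so it is a smooth solution. Moreover,
\[
\|\Psi(s,y)-\tPsi(s,y)\|_p=\|Z_s1(0)-\cb M_\infty^0\|_p\to0 .
\]
If $\tPsi$ vanishes at a point, the strong maximum principle makes it vanish identically at all earlier times. The event $\{\tPsi(s,\cdot)\equiv0\}$ is invariant under spatial shifts, so it has probability $0$ or $1$. Since $\cb>0$, we conclude that $\tPsi>0$.

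Let $T=\eps^{-2}t$ and $u_0(x)=\int e^{i\sk\cdot x}\hat u_0(\sk)\dd\sk$. After a shift of the noise,
\begin{equation}\label{fourier}
u^\eps(t,x)-\ub(t,x)\Psi^\eps(t,x)=\int e^{i\sk\cdot x}\hat u_0(\sk)\,Z_Tf_{\eps\sk}(0)\dd\sk,\qquad f_\vartheta=e_{i\vartheta}-e^{-aT|\vartheta|^2/2}.
\end{equation}
By \eqref{osc}, for $0\le k\le T$,
\begin{equation}\label{Ubound}
|\sP^{T-k}(\sG f_\vartheta)(\omega)|\le C|\vartheta|(1+|\omega(0)|)+Ck|\vartheta|^2 .
\end{equation}
Thus $\E[Z_Tf_{\eps\sk}(0)\mid\cF_m]\to0$ in $L^p$ for fixed $m$ and $\sk$. Lemma~\ref{compare} and dominated convergence show that \eqref{fourier} tends to zero in $L^p$. Finally, we may replace $\Psi^\eps$ by $\tPsi^\eps$.
\end{proof}

For admissible $p$, Lemmas~\ref{start} and \ref{incr} and the bound \eqref{decay} give the following estimate. The first few $k$ are covered by Minkowski's inequality.

\begin{cor}\label{step}
Let $p$ be admissible. There is an $\eta_1\in(0,\theta_0/2)$ such that, if $\omega(0)=0$, $k\ge1$ and $|U|\le e^{\eta_1|\cdot|/\sqrt k}$, then
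\[
\|\sK_1\cdots\sK_{k-1}(\sK_k-\sP)U(\omega)\|_p^p\le Ck^{-\gamma}=Ck^{-1-p\sigma/2}.
\]
The same holds for the increments of $\E[Z_Tf(\omega)\mid\cF_k]$ with $k>\lfloor T\rfloor$ and $|f|\le e^{\eta_1|\cdot|/\sqrt k}$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{expansion}\textup{(i)}]
Let $T\le t_0\eps^{-2}$, $\vartheta=\eps\sk$ and $1\le k\le T+2$. The right side of \eqref{Ubound} is at most
\[
C\eps(1+|\sk|^2)\sqrt k\,e^{\eta_1|\omega(0)|/\sqrt k}.
\]
The same bound holds for $f_\vartheta$ itself when $k>\lfloor T\rfloor$. By \eqref{cond}, \eqref{vbe} and Corollary~\ref{step}, for any state with $\omega(0)=0$,
\[
\|Z_Tf_{\eps\sk}(\omega)\|_p^p\le C\eps^p(1+|\sk|^2)^p\sum_{k\le T+2}k^{-1+p(1-\sigma)/2}\le C(1+|\sk|^2)^p\,r_p(\eps)^p .
\]
Integrating in $\sk$ and translating, we obtain, for every state $\omega$,
\begin{equation}\label{anystate}
\big\|Z_T[u_0(\eps\cdot)](\omega)-\ub(\eps^2T,\eps\omega(0))\,Z_T1(\omega)\big\|_p\le Cr_p(\eps).
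\end{equation}
The case of a point is the claim.
\end{proof}

\section{The stationary correctors}\label{s6}

Fix an admissible $p$. The correctors will be Taylor coefficients of the martingale
\[
\mathcal M_k^\theta=\sK_1\cdots\sK_kU_k^\theta(0),\qquad U_k^\theta=e^{-k\Lambda(\theta)}e_\theta\psi_\theta,\qquad\mathcal M_0^\theta=1 .
\]
Write $\mathcal M_{k,\alpha}$ and $U_{k,\alpha}$ for the coefficients of $\theta^\alpha$. On the ball $|\theta|\le\eta_1/\sqrt k$, we have $|U_k^\theta|\le Ce^{\eta_1|\cdot|/\sqrt k}$. Cauchy's estimate gives
\begin{equation}\label{Ualpha}
|U_{k,\alpha}|\le Ck^{|\alpha|/2}e^{\eta_1|\cdot|/\sqrt k}.
\end{equation}
By Corollary~\ref{step} and \eqref{vbe}, $\mathcal M_{k,\alpha}$ converges in $L^p$ when $|\alpha|<\sigma$, and
\begin{equation}\label{tail}
\|\mathcal M_{\infty,\alpha}-\mathcal M_{n,\alpha}\|_p\le Cn^{(|\alpha|-\sigma)/2}.
\end{equation}

\begin{lem}\label{plane}
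Let $n=\lfloor T\rfloor\ge1$, $|\theta|\le\theta_0$ and $|\operatorname{Re}\theta|\le\eta_1/\sqrt{n+2}$. Then
\[
\big\|Z_Te_\theta(0)-b(\theta)e^{T\Lambda(\theta)}\mathcal M_n^\theta\big\|_p\le Cn^{-\sigma/2-1/p}.
\]
\end{lem}

\begin{proof}
By \eqref{spec},
\[
\big|\sP^{T-k}(\sG e_\theta)-b(\theta)e^{T\Lambda(\theta)}U_k^\theta\big|\le Ce^{-c(T-k)}|e_\theta| .
\]
So the difference in the statement has mean $O(e^{-cT})$. By Corollary~\ref{step}, its $k$th martingale increment has norm at most $Ce^{-c(T-k)}k^{-\gamma/p}$, for $1\le k\le n+2$. Sum over $k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expansion}\textup{(ii)}]
Let $\Psi_T^\theta$ solve \eqref{twisted} with the constant value $\cb/b(\theta)$ at time $-T$. Then
\[
\Psi_T^\theta(0,0)=\cb\,b(\theta)^{-1}e^{-T\Lambda(\theta)}Z_Te_\theta(0).
\]
Apply Cauchy's estimate to Lemma~\ref{plane} on the ball $|\theta|\le\eta_1/\sqrt{n+2}$, and use \eqref{tail}. For $|\alpha|<\sigma$, the Taylor coefficients satisfy
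\begin{equation}\label{corrrate}
\|\Psi_{T,\alpha}(0,0)-\cb\mathcal M_{\infty,\alpha}\|_p\le CT^{(|\alpha|-\sigma)/2}.
\end{equation}
These coefficients solve the corrector equations. As in the proof of Theorem~\ref{main}, they converge to stationary solutions $\tPsi_\alpha$, with $\tPsi_\alpha(0,0)=\cb\mathcal M_{\infty,\alpha}$ and $\tPsi_0=\tPsi$.

Now let $T=\eps^{-2}t$, $n=\lfloor T\rfloor$ and $\theta=i\eps\sk$. The Fourier multiplier taking $u_0$ to $\E u^\eps(t,\cdot)$ is $\E Z_Te_\theta(0)$. For $|\theta|\le\theta_0$ it equals $b(\theta)e^{T\Lambda(\theta)}+O(e^{-cT})$, and it is always bounded. This proves that $\ub^\eps=\ub+O(\eps^2)$, with all spatial derivatives. To prove \eqref{exp}, it suffices to bound
\[
\Big\|Z_Te_\theta(0)-\E Z_Te_\theta(0)\sum_{|\alpha|<\sigma}\theta^\alpha\mathcal M_{\infty,\alpha}\Big\|_p
\]
by the right side of \eqref{exp} times a polynomial in $|\sk|$.

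Let $m=\lceil\sigma\rceil$. If $|\theta|>\theta_0/2$, the bound $C|\theta|^m$ is enough. Otherwise, by Lemma~\ref{plane} and \eqref{tail}, we need only estimate
\[
\mathcal R=e^{T\Lambda(\theta)}\Big(\mathcal M_n^\theta-\sum_{|\alpha|<m}\theta^\alpha\mathcal M_{n,\alpha}\Big).
\]
For $k\le T$ and $s\in[0,1]$, we have $T\Lambda(\theta)-k\Lambda(s\theta)\le0$. Taylor's formula along $s\mapsto s\theta$ therefore gives
\begin{align*}
e^{T\Lambda(\theta)}\Big|U_k^\theta-\sum_{|\alpha|<m}\theta^\alpha U_{k,\alpha}\Big|(\omega)
&\le C|\theta|^m\big(\sqrt k+k|\theta|+|\omega(0)|\big)^m\\
&\le C\eps^m(1+|\sk|)^{2m}k^{m/2}e^{\eta_1|\omega(0)|/\sqrt k}.
\end{align*}
Since $\E\mathcal R=0$, Corollary~\ref{step} and \eqref{vbe} yield
\[
\|\mathcal R\|_p^p\le C(1+|\sk|)^{2mp}\eps^{mp}\sum_{k\le T}k^{-1+p(m-\sigma)/2}.
\]
Apart from the polynomial in $|\sk|$, this is $O(\eps^{p\sigma})$ if $m>\sigma$ and $O(\eps^{p\sigma}|\log\eps|)$ if $m=\sigma$.
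\end{proof}

\section{Optimality of the rates}\label{s7}

We show that the stationary fields cannot be approximated too well by any $\cF_n$-measurable variable $X$. Suppose that $\E[\mathcal U\mid\cF_{2n}]=\Q^0[\cE_1\cdots\cE_{2n}\Phi]$ for a path functional $\Phi$. Let $\cA$ be an event depending on slabs $n+1,\dots,2n$. Testing against $\one_\cA-\PP(\cA)$ and using the Cameron--Martin formula gives
\begin{equation}\label{test}
\|\mathcal U-X\|_1\ge\Big|\Q^0\big[\Phi\,\big(\PP(\xi+h\in\cA)-\PP(\cA)\big)\big]\Big| .
\end{equation}

\begin{lem}\label{gauss}
If $|\Q^0\Phi|\ge c$ and $\Q^0|\Phi|^2\le C$, then $\|\mathcal U-X\|_1\ge c'n^{-(d-2)/4}$ for large $n$.
\end{lem}

\begin{proof}
Let $D=[n,2n]\times\{|z|\le K\sqrt n\}$ and $\cA=\{\xi(D)>0\}$. We have $0\le\int_Dh\le\beta\|\phi\|_{L^1}n$, and $n^2/|D|\to0$ because $d\ge3$. Hence, uniformly in the path,
\[
\PP(\xi+h\in\cA)-\PP(\cA)=(1+o(1))\,(2\pi|D|)^{-1/2}\int_Dh .
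\]
By Lemma~\ref{chain}(d), $n^{-1}\int_Dh$ is arbitrarily close to $\beta\|\phi\|_{L^1}$ in $L^2(\Q^0)$ when $K$ is large. So the right side of \eqref{test} is at least $cn|D|^{-1/2}$.
\end{proof}

For $p_*<2$, the main contribution comes from rare high peaks, as in \cite{J1}.

\begin{lem}\label{peak}
If $p_*<2$, then $\|M_\infty^0-X\|_1\ge n^{-\sigma(p_*)/2-o(1)}$.
\end{lem}

\begin{proof}
By \eqref{pstar}, $\kappa=p_*-1<1$. Fix a small $\epsilon>0$, a large $K$, and $\kappa'\in(\kappa,1)$. Set
\[
A=n^{(1+d/2)/(1+\kappa)+\epsilon},\qquad N=\lceil C\log n\rceil,\qquad L=\log^2n .
\]
Divide $[n,2n]$ into blocks $[m,m+N+2]$. Restrict the copy $\zeta^{m,j}$ to paths that stay within distance $L$ of $j$. Let $\cA_{m,j}$ be the event that its total mass reaches $A/2$ within $N$ steps. Let $\cA$ be the union of these events over all blocks and all $|j|\le K\sqrt n$. By Lemma~\ref{small},
\[
\PP(\cA_{m,j})\le CA^{-1-\kappa},\qquad\PP(\cA)\to0 .
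\]

Start the spine at the origin, so that $\xi=\xi^0+\tilde h$ under $\tP$. The events $\cA_{m,j}$ are preserved when a nonnegative function is added to the noise. Thus the right side of \eqref{test}, with $\Phi=1$, equals
\[
\tP(\xi\in\cA,\ \xi^0\notin\cA).
\]
We are done if $\tP(\xi\in\cA)\ge1/4$, so assume otherwise. Fix a block $m$ and let $j=\lfloor\tB_m\rfloor$. With probability at least $1/2$, we have $|j|\le K\sqrt n$ and none of the events in earlier blocks has occurred for $\xi$. In that case none has occurred for $\xi^0$ either. We now condition on $\widetilde\cF_m$.

The paths discarded by the restriction have expected mass at most $e^{CN-cL^2/N}$, even after the shift by $\tilde h$. This is smaller than any power of $n$. So Lemma~\ref{restart} and \eqref{Glow} show that $\xi\in\cA_{m,j}$ has conditional probability at least $cA^{-\kappa'}$.

This event is independent of the events $\xi^0\in\cA_{m',j'}$ with $m'>m$, or with $m'=m$ and $|j'-j|>3L$. Their union has probability $o(1)$. The events $\xi^0\in\cA_{m,j'}$ with $|j'-j|\le3L$ have total probability at most $CL^dA^{-1-\kappa}=o(A^{-\kappa'})$.

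Hence, with probability at least $cA^{-\kappa'}$, the first block in which an event occurs for $\xi$ is $m$, and $\xi^0\notin\cA$. These outcomes are disjoint for different $m$, so
\[
\tP(\xi\in\cA,\ \xi^0\notin\cA)\ge c\,(n/N)A^{-\kappa'}.
\]
Let $\kappa'\downarrow\kappa$ and $\epsilon\downarrow0$. The exponent of $n$ tends to $1-\kappa(1+d/2)/(1+\kappa)=-\sigma(p_*)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{rate}]
For admissible $p$, the upper bound is \eqref{corrrate} with $\alpha=0$. Letting the admissible exponent increase to $p_*$ gives $s^{-\sigma(p_*)/2+o(1)}$ for all $p<p_*$. If $\sigma(p_*)=0$, this upper bound is trivial.

The variable $Z_s1(0)$ is $\cF_n$-measurable for $n=\lfloor s\rfloor+2$, and $\tPsi(0,0)=\cb M_\infty^0$. The lower bounds follow from Lemma~\ref{gauss} with $\Phi=1$ if $p_*=2$, and from Lemma~\ref{peak} if $p_*<2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{expansion}\textup{(iii)}]
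After a shift of the noise, $u^\eps(t,x)$ is $\cF_n$-measurable for $n=\lfloor\eps^{-2}t\rfloor+2$. The second claim follows as in the preceding proof, with $X=u^\eps(t,x)/(\cb\,\ub(t,x))$.

For the first claim, let $\mathcal U$ be the sum in \eqref{exp}. The corresponding functional is
\[
\Phi=\cb\sum_{|\alpha|<\sigma}\eps^{|\alpha|}\partial^\alpha\ub^\eps(t,x)\,(U_{2n,\alpha}/\psi)(X_{2n}).
\]
Then $\Q^0\Phi=\cb\,\ub^\eps(t,x)$, which has a nonzero limit. By \eqref{Ualpha} and Lemma~\ref{chain}(d), $\Q^0|\Phi|^2\le C$, provided $\eta_1$ was chosen small. Apply Lemma~\ref{gauss}.
\end{proof}

\section{The weak error}\label{s8}

We now work in the $L^2$ regime, with $T=\eps^{-2}t$ and $n=\lfloor T\rfloor$. Let $\bar g(\tau)=e^{\frac a2(t-\tau)\Delta}g$, and put
\[
\chi=\bar g\,\ub,\qquad\varphi=(\partial_\tau+\tfrac a2\Delta)\chi=a\nabla\cdot(\bar g\nabla\ub).
\]
These functions are bounded in $H^1(\R^d)$ for $\tau\in[0,t]$. Duhamel's formula and an integration by parts give $\int gv^\eps(t)=-\int_0^t\int\varphi\,\Psi^\eps$.

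Let $Z_{r,T}$ be $Z_{T-r}$ with the noise shifted by $r$, and define
\[
J_r(\varkappa,f)=\eps^d\int\varkappa(\eps y)Z_{r,T}f(y)\dd y .
\]
With $f_0=u_0(\eps\cdot)$, and after a time shift of the noise,
\begin{equation}\label{qrep}
\int gq^\eps(t)=J_0(g,f_0)-J_0(\chi(t),1)+\eps^2\int_0^TJ_r\big(\varphi(t-\eps^2r),1\big)\dd r .
\end{equation}
Let $\mathfrak D_k$ be the conditional expectation given the slabs $\ge k$, minus the one given the slabs $>k$. These operators produce orthogonal increments.

For bounded $f$, Lemma~\ref{start} gives $\sup_{r,\omega}\|Z_{r,T}f(\omega)\|_2\le C$. Apply Lemma~\ref{slab}(b) at time $\max(r,k-2)$, and then Minkowski's inequality. The annealed evolution up to that time is a convolution with bounded mass. This yields the crude bound
\begin{equation}\label{crude}
\|\mathfrak D_kJ_r(\varkappa,f)\|_2\le C\eps^{d/2}\|\varkappa\|_{L^2}.
\end{equation}

To see the cancellation in \eqref{qrep}, write a state of unit duration as $y+w$, where $w(0)=0$. Let $\mathbb W$ be the Brownian law of $w$.

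\begin{lem}\label{adjoint}
There is a bounded function $D(w)$ such that, for $s\ge1$, the measure $\int\varkappa(\eps y')\sP^s(y',\cdot)\dd y'$ has density
\[
D(w)\,\big(e^{\frac a2\eps^2s\Delta}\varkappa\big)(\eps y)+\mathfrak e(y,w)
\]
with respect to $\mathrm dy\,\mathbb W(\mathrm dw)$, where $\|\mathfrak e\|_{L^2(\mathrm dy\,\mathbb W)}\le C\eps^{-d/2}(\eps+e^{-cs})\|\varkappa\|_{H^1}$.
\end{lem}

\begin{proof}
Let $\mathfrak v_w(\omega)=e^{v_1/2-\lambda}$, where $v_1$ is evaluated on the state $\omega$ followed by a segment of shape $w$. For fixed $w$, the map from $\varkappa(\eps\cdot)$ to the density is a Fourier multiplier. On the wave $e_{-i\vartheta}$ it takes the value $e^{-i\vartheta\cdot w(-1)}\sP_{i\vartheta}^{s-1}\mathfrak v_w(0)$. By \eqref{spec} and \eqref{osc}, this equals
\[
e^{-as|\vartheta|^2/2}\pi_0(\mathfrak v_w)+O\big(|\vartheta|(1+|w(-1)|)+e^{-cs}\big).
\]
Set $D(w)=\pi_0(\mathfrak v_w)$ and apply Plancherel's theorem.
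\end{proof}

\begin{proof}[Proof of Theorem~\ref{weak}]
The function $\E\Psi^\eps$ is constant in space, so $\E v^\eps=0$. Also $\E\Psi^\eps(t)=\cb+O(e^{-cT})$ and $\E u^\eps(t)=\cb\,\ub(t)+O(\eps^2)$. This proves the claim about the mean.

For $2\le k\le n$ and $r\le k-2$, we have
\[
\mathfrak D_kJ_r(\varkappa,f)=\eps^d\int\varkappa(\eps y')\,\sP^{k-1-r}(\sK_k-\sP)Z_{k,T}f(y')\dd y' .
\]
We use the following bound. Let $\mathfrak m(y,w)$ be deterministic. Let $\mathcal V$ be a random functional of the path on $[k-2,k]$, independent of slab $k$, with $\|\mathcal V\|_2\le\delta O_k$ for each path. Lemma~\ref{slab}(b) at time $k-1$, followed by the Minkowski and Cauchy--Schwarz inequalities, gives
\begin{equation}\label{basic}
\Big\|\iint\mathfrak m(y,w)\,(\sK_k-\sP)\mathcal V(y+w)\dd y\,\mathbb W(\mathrm dw)\Big\|_2\le C\delta\|\mathfrak m\|_{L^2(\mathrm dy\,\mathbb W)}.
\end{equation}

Apply $\mathfrak D_k$ to \eqref{qrep} and insert Lemma~\ref{adjoint}. By \eqref{basic}, the terms containing $\mathfrak e$ contribute at most $C\eps^{d/2}(\eps+e^{-ck})$ in $L^2$. By \eqref{crude}, the range $r\in(k-2,k)$ contributes at most $C\eps^{d/2+2}$, and $r\ge k$ contributes nothing.

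Let $\tau=t-\eps^2(k-1)$. Duhamel's formula gives
\[
e^{\frac a2(t-\tau)\Delta}\chi(t)-\int_\tau^te^{\frac a2(\tau'-\tau)\Delta}\varphi(\tau')\dd\tau'=\chi(\tau)=\bar g(\tau)\ub(\tau).
\]
So, up to another error of size $C\eps^{d/2+2}$, the main terms combine into the integral in \eqref{basic}, with
\[
\mathfrak m=\eps^dD(w)\,\bar g(\tau,\eps y),\qquad\mathcal V=Z_{k,T}f_0(X_k)-\ub(\tau,\eps B_{k-1})\,Z_{k,T}1(X_k).
\]
By \eqref{anystate} and the smoothness of $\ub$, we may take $\delta=Cr_2(\eps)$. Since $r_2(\eps)\ge c\eps$, we conclude that
\[
\Big\|\mathfrak D_k\int gq^\eps(t)\Big\|_2\le C\eps^{d/2}\big(r_2(\eps)+e^{-ck}\big),\qquad2\le k\le n .
\]
For the remaining slabs $k=1,n+1,n+2$, the bound \eqref{crude} gives $C\eps^{d/2}$. Summing the squares,
\[
\operatorname{Var}\int gq^\eps(t)\le C\eps^d\big(Tr_2(\eps)^2+1\big)\le C\eps^{d-2}r_2(\eps)^2 .\qedhere
\]
\end{proof}

\begin{thebibliography}{99}\small
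\bibitem{AN} M.~Aizenman and C.~M. Newman. Tree graph inequalities and critical behavior in percolation models. \emph{J. Stat. Phys.} 36, 1984.
\bibitem{vBE} B.~von Bahr and C.-G. Esseen. Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$. \emph{Ann. Math. Statist.} 36, 1965.
\bibitem{Bk} G.~Birkhoff. Extensions of Jentzsch's theorem. \emph{Trans. Amer. Math. Soc.} 85, 1957.
\bibitem{Bi} M.~Birkner. A condition for weak disorder for directed polymers in random environment. \emph{Electron. Commun. Probab.} 9, 2004.
\bibitem{CL} F.~Comets and Q.~Liu. Rate of convergence for polymers in a weak disorder. arXiv:1605.05108.
\bibitem{CV} F.~Comets and V.~Vargas. Majorizing multiplicative cascades for directed polymers in random media. \emph{ALEA} 2, 2006.
\bibitem{CY} F.~Comets and N.~Yoshida. Directed polymers in random environment are diffusive at weak disorder. \emph{Ann. Probab.} 34, 2006.
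\bibitem{CN} C.~Cosco and S.~Nakajima. Gaussian fluctuations for the directed polymer partition function for $d\ge3$ and in the whole $L^2$-region. arXiv:1903.00997.
\bibitem{CNN} C.~Cosco, S.~Nakajima and M.~Nakashima. Law of large numbers and fluctuations in the sub-critical and $L^2$ regions for SHE and KPZ equation in dimension $d\ge3$. \emph{Stochastic Process. Appl.} 151, 2022.
\bibitem{DGO} M.~Duerinckx, A.~Gloria and F.~Otto. The structure of fluctuations in stochastic homogenization. \emph{Comm. Math. Phys.} 377, 2020.
\bibitem{DGRZ} A.~Dunlap, Y.~Gu, L.~Ryzhik and O.~Zeitouni. The random heat equation in dimensions three and higher: the homogenization viewpoint. arXiv:1808.07557.
\bibitem{GRZ} Y.~Gu, L.~Ryzhik and O.~Zeitouni. The Edwards--Wilkinson limit of the random heat equation in dimensions three and higher. arXiv:1710.00344.
\bibitem{HXX} J.~Hong, J.~Xiong and W.~Xu. A phase transition and critical persistence for superprocesses in random environments. arXiv:2611.36845.
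\bibitem{J1} S.~Junk. Fluctuations of partition functions of directed polymers in weak disorder beyond the $L^2$-phase. arXiv:2202.02907.
\bibitem{J2} S.~Junk. Local limit theorem for directed polymers beyond the $L^2$-phase. arXiv:2307.05097.
\bibitem{JL1} S.~Junk and H.~Lacoin. Strong disorder and very strong disorder are equivalent for directed polymers. arXiv:2402.02562.
\bibitem{JL2} S.~Junk and H.~Lacoin. Coincidence of critical points for directed polymers for general environments and random walks. arXiv:2502.04113.
\bibitem{JL3} S.~Junk and H.~Lacoin. The tail distribution of the partition function for directed polymers in the weak disorder phase. arXiv:2405.04335.
\bibitem{JL4} S.~Junk and H.~Lacoin. Local limit theorem for directed polymers in a random environment in the full weak disorder regime. arXiv:2611.02998.
\bibitem{Ka} T.~Kato. \emph{Perturbation Theory for Linear Operators}. Springer, 1966.
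\bibitem{La} H.~Lacoin. A short proof of diffusivity for the directed polymers in the weak disorder phase. arXiv:2410.07068.
\bibitem{MU} J.~Magnen and J.~Unterberger. The scaling limit of the KPZ equation in space dimension 3 and higher. \emph{J. Stat. Phys.} 171, 2018.
\bibitem{MSZ} C.~Mukherjee, A.~Shamov and O.~Zeitouni. Weak and strong disorder for the stochastic heat equation and the continuous directed polymer in $d\ge3$. arXiv:1601.01652.
\end{thebibliography}

\end{document}
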